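\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}_f}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of polynomial partition asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunn and Robles found an asymptotic expansion for the number of partitions of $n$ into values of a polynomial $f\in\Z[y]$. We give a short, self-contained proof of their theorem, to all orders and under fewer hypotheses. It rests on the Euler--Maclaurin formula, B\'ezout's identity and a Gaussian integral. It uses no exponential sums, and it also avoids the Mellin inversion, the estimates in vertical strips and the Diophantine approximation in the later proof by Debruyne and Tenenbaum.
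\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{intro}

Write $\N=\{1,2,\ldots\}$, and consider a polynomial
\[
f(y)=a_dy^d+\cdots+a_1y+a_0\in\Z[y]
\]
of degree $d\ge1$ that is positive on $\N$. Its values form the set $\A:=f(\N)$, whose elements we call \emph{parts}. The number of ways to write $n$ as an unordered sum of parts, with repetition allowed, is denoted by $p_{\A}(n)$. The purpose of this paper is to obtain the asymptotic expansion of $p_{\A}(n)$ by a short argument.

The case $f(y)=y$ is the theorem of Hardy and Ramanujan \cite{HR}, and Wright \cite{W} settled $f(y)=y^d$. Results for general sequences of parts include those of Meinardus \cite{M} and of Roth and Szekeres \cite{RS}. Vaughan \cite{V}, Gafni \cite{G}, and Berndt, Malik and Zaharescu \cite{BMZ} applied the circle method to squares, powers, and powers of the terms of a progression. Dunn and Robles \cite{DR} extended that work to polynomials.

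Tenenbaum, Wu and Li \cite{TWL} simplified the treatment of powers by the saddle-point method, and Debruyne and Tenenbaum \cite[\S5]{DT} did the same for polynomials. The latter is the simplest earlier proof known to us, and the generalisations \cite{BBBF,OY} are built on it. We keep its outline, in which Cauchy's integral is localised at one point by means of the product formula \eqref{product}. Each of its three steps is replaced by a simpler one.

\begin{enumerate}
\item In \cite{DT} the generating function is expanded by continuing a Dirichlet series to $\C$, bounding it in vertical strips, and shifting the contour in an inverse Mellin transform. We homogenise $f$, which turns the logarithmic derivative into a Riemann sum of a smooth function. The Dirichlet series serves only to name two constants, and its continuation comes out of the proof. See Lemma \ref{expansion}.
\item Away from the saddle point, \cite[Lemma~3.1]{DT} uses Dirichlet's approximation theorem and a dissection into major and minor arcs. We replace these by B\'ezout's identity. See Lemma \ref{minor}.
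\item In \cite{DT} the exact saddle point is expanded in powers of $n$ and substituted into expansions of all the derivatives. We use the saddle point of the leading term alone, or any small perturbation of it. All correction terms then come from one Taylor series. See Section \ref{proofs}.
\end{enumerate}

The individual tools are classical. Zagier \cite{Z} explains both the expansion of Riemann sums and the passage from an expansion to the poles of a Mellin transform. The extension of the former to sectors is in Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM}. For $f(y)=y^d$, Fern\'andez and Maci\'a \cite{FM} use Riemann sums and Euler--Maclaurin summation to reach the leading term, together with a bound from \cite{TWL} that depends on Weyl's inequality. Approximate saddle points occur in \cite{M,BD}. The arithmetic property of $\A$ used in Lemma \ref{minor} is the one studied by Bateman and Erd\H{o}s \cite{BE}, and the idea of saving a power from finitely many fixed parts is already in \cite{DT}.

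To state the theorem of \cite{DR} we need its notation. Suppose that $d\ge2$ and
\begin{equation}\label{hyp}
f(y)-a_0=a_dy\prod_{j=1}^{d-1}(y+\alpha_j),\qquad \alpha_j\ge0,\qquad 0\le a_0<a_d.
\end{equation}
The Matsumoto--Weng zeta function \cite{MW} is the meromorphic continuation of
\[
\zeta(s,\bal):=\sum_{m=1}^\infty m^{-s}\prod_{j=1}^{d-1}(m+\alpha_j)^{-s}.
\]
Let $c_m\in\R$ be its residue at $s=(1-m)/d$, and put
\[
\omega_0:=\zeta'(0,\bal)+\sum_{k=1}^\infty\frac{(-1)^k}{k}\Big(\frac{a_0}{a_d}\Big)^k\zeta(k,\bal).
\]
For fixed $0<R<1$, and with $\xi:=1/X-2\pi i\Theta$, the correction term of \cite{DR} is
\begin{multline*}
W(\Theta):=\omega_0+\frac{\Gamma(1/d)}{d\,(a_d\xi)^{1/d}}\sum_{k=1}^\infty\frac{\zeta(1+\frac1d-k)}{k!}(-a_0\xi)^k\\
+\sum_{2\le m\le dR}c_m\Gamma\Big(\frac{1-m}{d}\Big)(a_d\xi)^{\frac{m-1}{d}}\sum_{k=0}^\infty\frac{\zeta(1+\frac{1-m}{d}-k)}{k!}(-a_0\xi)^k.
\end{multline*}
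The series converge for $|a_0\xi|<2\pi$, by the functional equation of $\zeta$. By a \emph{real germ} we mean a power series with real coefficients and positive radius of convergence. The only feature of $W$ that we use is visible from its definition:\footnote{For $a_0=0$, the formula printed in \cite{DR} has $\zeta(\frac{1-m}{d})$ in place of $\zeta(1+\frac{1-m}{d})$. Both versions satisfy \eqref{Wform}, so the proof covers both.}
\begin{equation}\label{Wform}
W(\Theta)=\omega(\xi^{1/d})\quad\text{for a real germ}\quad \omega(h)=\omega_0+\omega_1h+\omega_2h^2+\cdots.
\end{equation}
For any $d\ge1$ set
\[
A:=a_d^{-1/d}\,\Gamma\Big(1+\frac1d\Big)\zeta\Big(1+\frac1d\Big),\qquad \kappa:=\frac{d+1}{2d^2}A.
\]
For large $n$, let $X$ be the unique large solution of
\begin{equation}\label{X}
\frac nX=\frac AdX^{1/d}+\zeta(0,\bal)+\frac{W'(0)}{2\pi iX},
\end{equation}
and define
\[
Y:=\kappa X^{1/d}+\frac12\zeta(0,\bal)-\frac{W''(0)}{8\pi^2X^2},\qquad \mathcal C:=AX^{1/d}+W(0).
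\]

\begin{theorem}\label{theorem1}
Let $d\ge2$, and assume \eqref{hyp}. Assume also that $\gcd(a_0,\ldots,a_d)=1$ and that $f$ induces a non-constant function modulo each prime $p\le d$. There are real numbers $w_1,w_2,\ldots$, independent of $n$, such that for every $J\in\N$,
\[
p_{\A}(n)=\frac{1}{2\pi a_d^{\zeta(0,\bal)}}\,\frac{\exp(\mathcal C+n/X)}{X^{1-\zeta(0,\bal)}Y^{1/2}}\Bigg(\sqrt\pi+\sum_{q=1}^{J-1}w_qY^{-q}+O_{f,R,J}(Y^{-J})\Bigg)
\]
as $n\to\infty$.
\end{theorem}

This contains \cite[Theorem~1.1]{DR}, which has the further restrictions $a_1=0$, $a_{d-1}/a_d<d/2$ and $1<J<dR$. We obtain it by a change of notation from the following statement, in which \eqref{hyp} is not assumed. Let
\[
L(s):=\sum_{\lambda\in\A}\lambda^{-s}\qquad(\Re s>1/d).
\]
Lemma \ref{expansion} will show that $L(0)$ and $L'(0)$ are defined by analytic continuation.

\begin{theorem}\label{theorem2}
Let $d\ge1$ and $\gcd\A=1$. Given a real germ $r$, let $X$ be the unique large solution of
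\begin{equation}\label{saddle}
\frac nX=\frac AdX^{1/d}+r(X^{-1/d}).
\end{equation}
There are real numbers $b_1,b_2,\ldots$, independent of $n$, such that for every $J\in\N$,
\[
p_{\A}(n)=\frac{\exp\big(AX^{1/d}+n/X+L'(0)\big)}{2\sqrt{\pi\kappa}\,X^{1-L(0)+1/(2d)}}\Bigg(1+\sum_{q=1}^{J-1}b_qX^{-q/d}+O_{f,r,J}(X^{-J/d})\Bigg)
\]
as $n\to\infty$.
\end{theorem}

Equation \eqref{saddle} expresses $n$ as an unbounded and eventually increasing function of $X$, so $X$ is well defined. The choice $r=0$ gives $X=(dn/A)^{d/(d+1)}$ and the expansion in powers of $n^{-1/(d+1)}$ found in \cite[\S5]{DT}. Thus our contribution is the proof, and not the existence of the expansion.

\section{Auxiliary lemmas}\label{lemmas}

For $\Re z>0$ we work with
\[
\Psi_f(z):=\sum_{n=0}^\infty p_{\A}(n)e^{-nz}=\prod_{\lambda\in\A}\frac1{1-e^{-\lambda z}},
\qquad
\Phi_f(z):=\sum_{\lambda\in\A}\sum_{j=1}^\infty\frac{e^{-j\lambda z}}{j},
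\]
so that $\Psi_f=\exp\Phi_f$. Powers and logarithms take their principal values. Implied constants may depend on $f$, on $r$, and on the fixed integers $J,K,N$.

\subsection{Asymptotics for \texorpdfstring{$\Phi_f$}{Phi}}
We use the Euler--Maclaurin formula in the following form. If $\phi:[0,\infty)\to\C$ is smooth, and $\phi$ and each of its derivatives are $O(y^{-2})$ at infinity, then
\begin{equation}\label{EM}
\sum_{m=1}^\infty\phi(m)=\int_0^\infty\phi(y)\,dy-\sum_{k=1}^N\frac{B_k(1)}{k!}\phi^{(k-1)}(0)+O\Big(\int_0^\infty|\phi^{(N)}(y)|\,dy\Big).
\end{equation}
Here $B_k$ is the $k$th Bernoulli polynomial, and the implied constant depends only on $N\in\N$.

\begin{lemma}\label{expansion}
The function $L$ extends meromorphically to $\Re s>-1/d$ and is holomorphic at $0$. There are real numbers $\beta_1,\beta_2,\ldots$ such that for every $J\in\N$,
\begin{equation}\label{Phi}
\Phi_f(z)=Az^{-1/d}-L(0)\log z+L'(0)+\sum_{j=1}^{J-1}\beta_jz^{j/d}+O(|z|^{J/d})
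\end{equation}
uniformly for $0<|z|\le1$ and $|\arg z|\le\pi/4$.
\end{lemma}

\begin{proof}
Let $g(u):=u/(e^u-1)$, so that $-z\Phi_f'(z)=\sum_{\lambda\in\A}g(\lambda z)$. The point $h:=z^{1/d}$ lies in the closed sector $S$ of half-angle $\pi/(4d)$ about $[0,\infty)$. We claim that for every $N\in\N$,
\begin{equation}\label{claim}
h\sum_{\lambda\in\A}g(\lambda h^d)=\sum_{j=0}^{N-1}\mu_jh^j+O(|h|^N),\qquad\text{where }\mu_j\in\R,\quad \mu_0=\frac Ad.
\end{equation}
Each term $hg(\lambda h^d)$ is a real germ vanishing at $0$, so we may discard finitely many parts. Replacing $f(y)$ by $f(y+m_0)$ with $m_0\in\N$ large, we may therefore assume in proving \eqref{claim} that all $a_j\ge0$. In particular $f$ is increasing on $\N$.

Put
\[
P(y,h):=\sum_{j=0}^da_jy^jh^{d-j},\qquad G(y,h):=g\big(P(y,h)\big).
\]
Since $P(hm,h)=h^df(m)$, the left side of \eqref{claim} is the Riemann sum $h\sum_{m\ge1}G(hm,h)$. For $y,h\in S$, every term of $P$ lies in the convex sector $|\arg u|\le\pi/4$. Hence so does $P$, and $\Re P\ge a_d|y|^d/\sqrt2$. On that sector, vertex included, $g$ is holomorphic, and $g$ and each of its derivatives are $O(e^{-\Re u/2})$. It follows that $G$ and each of its partial derivatives are $O((1+|y|)^{-2})$ for $y,h\in S$ with $|h|\le1$.

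Apply \eqref{EM} to $\phi(y)=hG(hy,h)$. The main term is the integral of $G(\cdot,h)$ along the ray through $h$, which we rotate to the real axis by Cauchy's theorem. Thus
\[
h\sum_{m=1}^\infty G(hm,h)=\int_0^\infty G(y,h)\,dy-\sum_{k=1}^N\frac{B_k(1)}{k!}h^k(\partial_y^{k-1}G)(0,h)+O(|h|^N).
\]
Taylor's formula in $h$, applied to each term on the right, gives the expansion \eqref{claim}. Its coefficients are real because $G$ is real for $y,h\ge0$, and
\[
\mu_0=\int_0^\infty g(a_dy^d)\,dy=\frac{a_d^{-1/d}}{d}\int_0^\infty\frac{u^{1/d}}{e^u-1}\,du=\frac Ad.
\]

Now take $N=J+1$ and $\beta_j:=-d\mu_{j+1}/j$. By \eqref{claim}, the function
\[
E(z):=\Phi_f(z)-Az^{-1/d}+\mu_1\log z-\sum_{j=1}^{J-1}\beta_jz^{j/d}
\]
satisfies $E'(z)\ll|z|^{J/d-1}$. So $E$ has a limit $E_0$ at $0$ along the positive axis. Integrating $E'$ from $0$ to $|z|$, and then along a circular arc to $z$, gives $E(z)=E_0+O(|z|^{J/d})$.

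It remains to identify $\mu_1$ and $E_0$. For $\Re s>1/d$ we have
\[
\Gamma(s)\zeta(s+1)L(s)=\int_0^\infty\Phi_f(x)x^{s-1}\,dx=\frac{A}{s-1/d}+\frac{\mu_1}{s^2}+\frac{E_0}{s}+H(s),
\]
where $H$ is holomorphic for $\Re s>-1/d$. The first equality is termwise integration. The second uses the expansion just proved for $x\le1$, and $\Phi_f(x)\ll e^{-x}$ for $x\ge1$. This continues $L$. With $\gamma$ denoting Euler's constant,
\[
s^2\Gamma(s)\zeta(s+1)=\big(1-\gamma s+O(s^2)\big)\big(1+\gamma s+O(s^2)\big)=1+O(s^2).
\]
Hence $L(s)=\mu_1+E_0s+O(s^2)$ near $0$, which proves \eqref{Phi}.
\end{proof}

\subsection{Minor arc estimate}
A single bound covers everything outside a short central arc.

\begin{lemma}\label{minor}
Suppose that $\gcd\A=1$, and fix $K\in\N$. For all sufficiently small $x>0$,
\[
|\Psi_f(x+it)|\ll x^K\Psi_f(x)\qquad\text{whenever}\qquad x^{1+3/(8d)}\le|t|\le\pi.
\]
\end{lemma}

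\begin{proof}
Let $z=x+it$. From $|1-e^{-\lambda z}|^2=(1-e^{-\lambda x})^2+4e^{-\lambda x}\sin^2(\lambda t/2)$ we get
\begin{equation}\label{product}
\Pi:=\frac{\Psi_f(x)^2}{|\Psi_f(z)|^2}=\prod_{\lambda\in\A}\Big(1+\frac{\sin^2(\lambda t/2)}{\sinh^2(\lambda x/2)}\Big).
\end{equation}
Every factor is at least $1$, and we must show that $\Pi\gg x^{-2K}$.

Suppose first that $|t|\le x^{1/2}$. There are $\gg|z|^{-1/d}$ parts $\lambda\le1/|z|$. Each of them satisfies $|\sin(\lambda t/2)|\ge\lambda|t|/\pi$ and $\sinh(\lambda x/2)\le\lambda|z|$. Hence $\log\Pi\gg t^2|z|^{-2-1/d}$. This is $\gg x^{-1/(4d)}$ if $|t|\le x$, and $\gg x^{-1/(2d)}$ if $|t|>x$. Either bound suffices.

Now suppose that $|t|>x^{1/2}$. Since $f(m+p)\equiv f(m)\pmod p$, a prime $p$ dividing all but finitely many parts would divide them all. So $\A$ still has greatest common divisor $1$ after any finite set is removed. We can therefore fix $2K$ disjoint finite subsets of $\A$, each with greatest common divisor $1$. For each such subset $\mathcal B$, B\'ezout's identity provides integers $k_\lambda$ with $\sum_{\lambda\in\mathcal B}k_\lambda\lambda=1$. As $|\sin|$ is even and subadditive,
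\[
\frac{|t|}{\pi}\le|\sin(t/2)|\le\sum_{\lambda\in\mathcal B}|k_\lambda|\,|\sin(\lambda t/2)|.
\]
Thus some $\lambda\in\mathcal B$ has $|\sin(\lambda t/2)|\gg|t|$, and its factor in \eqref{product} is $\gg t^2/x^2>1/x$. The $2K$ subsets together give $\Pi\gg x^{-2K}$.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Fix $J$, and put
\[
x:=1/X,\qquad \eps:=x^{1/(2d)},\qquad M:=x^{-L(0)}\exp\big(nx+A\eps^{-2}+L'(0)\big).
\]
In Cauchy's formula
\[
p_{\A}(n)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{nz}\Psi_f(z)\,dt,\qquad z=x+it,
\]
substitute $t=x\eps v$, so that $z=xu$ with $u:=1+i\eps v$. Lemma \ref{expansion} gives $e^{nx}\Psi_f(x)\ll M$, and Lemma \ref{minor} applies when $|v|\ge\eps^{-1/4}$. Taking $K=J+2$ there, we obtain
\begin{equation}\label{central}
p_{\A}(n)=\frac{Mx\eps}{2\pi}\Bigg(\int_{|v|\le\eps^{-1/4}}\frac{e^{nz}\Psi_f(z)}{M}\,dv+O(\eps^{2J})\Bigg).
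\end{equation}
By \eqref{saddle} we have $nx=A/(d\eps^2)+r(\eps^2)$. So by Lemma \ref{expansion} the integrand in \eqref{central} equals $e^{-\kappa v^2+T(\eps,v)}\big(1+O(\eps^{2J})\big)$, where
\begin{multline*}
T(\eps,v):=\frac{A}{\eps^2}\Big(u^{-1/d}-1+\frac{u-1}{d}-\frac{d+1}{2d^2}(u-1)^2\Big)\\
+r(\eps^2)(u-1)-L(0)\log u+\sum_{j=1}^{J-1}\beta_j\eps^{2j}u^{j/d}.
\end{multline*}

For fixed $v\in\R$, regard $\eps$ for the moment as a complex variable in the disc $|\eps|\le\delta(1+|v|)^{-3}$, where $\delta>0$ is a small constant. There $|u-1|\le1/2$, and the large bracket is $O(|\eps v|^3)$. Hence $T$ is holomorphic on this disc, vanishes at $\eps=0$, and is bounded independently of $v$. By Cauchy's inequalities,
\[
e^{T(\eps,v)}=\sum_{k=0}^\infty Q_k(v)\eps^k,\qquad Q_0=1,\qquad Q_k(v)\ll\delta^{-k}(1+|v|)^{3k},
\]
uniformly in $k$ and $v$. The formula for $T$ shows that $Q_k$ is a polynomial in $iv$ with real coefficients, and that it does not depend on $J$ as long as $k<2J$. Since $T(-\eps,-v)=T(\eps,v)$, the polynomial $Q_k$ has the parity of $k$.

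Return to $\eps=x^{1/(2d)}$. For large $n$ and $|v|\le\eps^{-1/4}$ we have $\eps(1+|v|)^3\le\delta/2$. The integrand in \eqref{central} is therefore
\[
e^{-\kappa v^2}\Bigg(\sum_{k=0}^{2J-1}Q_k(v)\eps^k+O\big(\eps^{2J}(1+|v|)^{6J}\big)\Bigg).
\]
The terms with $k$ odd integrate to zero. The others may be integrated over all of $\R$, at a cost smaller than any power of $\eps$. Consequently
\[
p_{\A}(n)=\frac{Mx\eps}{2\pi}\Bigg(\sum_{q=0}^{J-1}\eps^{2q}\int_{\R}e^{-\kappa v^2}Q_{2q}(v)\,dv+O(\eps^{2J})\Bigg).
\]
These integrals are real, and the one with $q=0$ is $\sqrt{\pi/\kappa}$. Since $\eps^2=X^{-1/d}$, this is the required formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem1}]
A prime $p\le d$ cannot divide every part, because $f$ is non-constant modulo $p$. Nor can a prime $p>d$, because $f$ reduces to a non-zero polynomial with at most $d$ roots modulo $p$. So $\gcd\A=1$.

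Next we match the constants. By \eqref{hyp}, $f$ is increasing on $\N$ and
\[
L(s)-a_d^{-s}\zeta(s,\bal)=\sum_{m=1}^\infty\big(f(m)^{-s}-(f(m)-a_0)^{-s}\big).
\]
The summand is $O(m^{-d(\Re s+1)})$ locally uniformly in $s$, and $d\ge2$, so the identity persists for $\Re s>-1/d$. At $s=0$ the right side vanishes and has derivative
\[
-\sum_{m=1}^\infty\log\Big(1+\frac{a_0}{f(m)-a_0}\Big)=\sum_{k=1}^\infty\frac{(-1)^k}{k}\Big(\frac{a_0}{a_d}\Big)^k\zeta(k,\bal).
\]
The double series used here converges absolutely, as $f(m)-a_0\ge a_dm^d$ and $0\le a_0<a_d$. Therefore
\begin{equation}\label{constants}
L(0)=\zeta(0,\bal),\qquad L'(0)=\omega_0-\zeta(0,\bal)\log a_d.
\end{equation}

Finally, put $h:=X^{-1/d}$. By \eqref{Wform},
\[
W(0)=\omega(h),\qquad \frac{W'(0)}{2\pi iX}=-\sum_{j\ge1}\frac jd\,\omega_jh^j,\qquad \frac{W''(0)}{4\pi^2X^2}=\sum_{j\ge1}\frac jd\Big(1-\frac jd\Big)\omega_jh^j.
\]
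So \eqref{X} has the form \eqref{saddle}, and $hY$ is a real germ in $h$ with constant term $\kappa$. By \eqref{constants}, the factor in front of the bracket in Theorem \ref{theorem2} equals the corresponding factor in Theorem \ref{theorem1} multiplied by
\[
\sqrt\pi\,e^{\omega_0-\omega(h)}(hY/\kappa)^{1/2}.
\]
This is a real germ in $h$ with constant term $\sqrt\pi$, and we absorb it into the bracket. Since $1/Y=h/\kappa+\cdots$ is a real germ with a simple zero, $h$ is in turn a real germ in $1/Y$ with a simple zero. Substituting it into the bracket completes the proof.
\end{proof}

\begin{remark}
The arithmetic of $f$ enters only through the condition $\gcd\A=1$, which is plainly necessary. No cancellation in complete exponential sums is needed, and there may be none. For example, $f(y)=5y^2+1$ satisfies all the hypotheses of \cite[Theorem~1.1]{DR}, while $\sum_{m=1}^5e^{2\pi if(m)/5}$ has modulus $5$. The bound in Lemma~2.5 of the arXiv version of \cite{DR} thus fails for this polynomial. The proof above shows that the theorem holds for it nonetheless.
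\end{remark}

\end{document}
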